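# A short proof of the consistency threshold for intrinsic Bayes factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno, Girón and Casella (2010) found the signal strength above which the intrinsic-prior Bayes factor for nested normal linear models is consistent when the dimension grows in proportion to the sample size. We prove their theorem from one finite-sample inequality, which compares the Bayes factor with a single value of its integrand. No integral is approximated, and the null, the alternative and both growth regimes are settled by the same limit. We also prove the monotonicity and convexity of the threshold, which their paper asserts without proof, and settle the boundary cases of its statement.

## 1. The theorem

Let $y\sim N(\mu,\sigma^2I_n)$. Model $M_p$ says that $\mu$ lies in the column space of a full-rank $n\times p$ matrix $X_p$. The null model $M_i$ says that $\mu$ lies in the column space of an $n\times i$ submatrix $X_i$. Here $i<p<n$, and all these objects may depend on $n$. We always sample from $M_p$, which contains $M_i$.

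Let $H_j$ be the orthogonal projection onto the column space of $X_j$, and let $\mathrm{RSS}_j=\|(I-H_j)y\|^2$. Put

$$
m=n-p,\qquad k=p-i,\qquad N=m+k,\qquad g=\frac n{p+1},
$$

$$
b=\frac{\mathrm{RSS}_p}{\mathrm{RSS}_i}\in[0,1],\qquad
\delta_n=\frac{\|(I-H_i)\mu\|^2}{n\sigma^2}.
$$

Sampling from $M_i$ means that $\delta_n=0$. The intrinsic-prior Bayes factor of $M_p$ against $M_i$ is

$$
B=\frac2\pi\int_0^{\pi/2}L\Big(\frac g{\sin^2\varphi}\Big)\,d\varphi,
\qquad
L(x)=\frac{(1+x)^{m/2}}{(1+bx)^{N/2}}. \tag{1}
$$

This is formula (1) of [1], rearranged. Its standard derivation is recalled in the Appendix.

For $r>1$ and $1<s\le\infty$, define

$$
a=1-\frac1s,\qquad \theta=\frac{1-1/r}{a},\qquad
\delta(r,s)=\frac{r-1}{(1+r)^\theta-1}-a,\qquad \delta(r)=\delta(r,\infty).
$$

All limits of random variables are in probability.

**Theorem** (Moreno, Girón and Casella). *Suppose that $n/p\to r$ and $n/i\to s$, where $1<r<s\le\infty$.*

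**(i)** *Under $M_i$, $B\to0$.*

**(ii)** *Suppose that $\delta_n\to\delta\in[0,\infty]$. Then $B\to\infty$ if $\delta>\delta(r,s)$, and $B\to0$ if $\delta<\delta(r,s)$.*

**(iii)** *For each $s$, the function $r\mapsto\delta(r,s)$ is strictly decreasing and strictly convex. For $1<r<s$,*

$$
0<\delta(r,s)\le(1-1/s)\,\delta(r)<\frac1{\log2}-1 .
$$

*Moreover, $\delta(r,s)\to\delta(r)$ as $s\to\infty$, and $\sup_{s>r}\delta(r,s)=\delta(r)\to0$ as $r\to\infty$.*

The case $s=\infty$ contains Theorem 2 of [1], whose hypothesis $i=O(n^\gamma)$, $\gamma<1$, is relaxed here to $i=o(n)$. The case $s<\infty$ is Theorem 3 of [1]. Two points in the printed wording of that theorem need correction.

- Its proof assumes $s>r>1$, but its hypotheses also allow $r=s$ or $r=1$. There (i) can fail. Section 5 determines exactly when it holds and extends (ii) to these cases.
- It asserts that $\lim_{r\to\infty}\delta(r,s)=0$ "for all $s$". For fixed finite $s$, the formula vanishes at $r=s$ and tends to $-(1-1/s)$ as $r\to\infty$. Nesting forces $r\le s$, and (iii) gives the valid form of the assertion.

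### Previous work

The proof in [1] is the only proof of the full theorem that I know. It finds the limit of $b$ from a noncentral beta law and substitutes that limit into the integral, inside powers of order $n$, without an error estimate. Under the null, it bounds the resulting integrand by its value at $\varphi=\pi/2$. Under the alternative, it separates $\delta>1$ from $\delta\le1$. In the second case it applies the mean value theorem and asserts that the intermediate point tends to $\pi/2$. It then outlines a second argument for finite $s$. The monotonicity and convexity in (iii) are stated without proof.

The threshold for an intercept-only null appears again in the comparative study [2]. Wang and Sun [3] and Wang and Maruyama [4] obtain analogous results for a different prior, whose Bayes factor has a closed form and a different threshold.

Three ingredients below are known. The function $L(x)$ is the Bayes factor for Zellner's $g$-prior with scale $x$, and its unimodality is familiar from empirical Bayes estimation of that scale [5]. The reading of (1) as a mixture of $g$-priors is also known; see [6]. The idea of looking at the endpoint $\varphi=\pi/2$ comes from [1].

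### What is new

The main new step is the Lemma in Section 2. It removes the integral *before* any limit is taken, for every sample size and every data set. Parts (i) and (ii) then need only the inequalities of Chebyshev and Bernoulli. The proof uses no beta law, Laplace approximation or uniform convergence argument, and never locates the maximum of the integrand.

Sections 2 and 3 replace the proofs of Theorems 2 and 3 of [1], together with the lemma on which they rest. Sections 4 and 5 supply the shape of the threshold and the boundary cases, and are not needed for (i) and (ii).

## 2. A finite-sample inequality

**Lemma.** *We always have $B\ge L(g)/(k+1)$. If $L(g)\le1$, then also $B\le L(g)$.*

*Proof.* For $t\ge0$, let $h(t)=\log L(e^t-1)$. Then $h(0)=0$ and

$$
h'(t)=-\frac k2+\frac N2\cdot\frac{1-b}{1-b+be^t}.
$$

So $h$ is concave and $h'\ge-k/2$. Put $t_0=\log(1+g)$ and $t=\log(1+g/\sin^2\varphi)$. The integrand in (1) is $e^{h(t)}$, and $0\le t-t_0\le-2\log\sin\varphi$.

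The bound on the slope gives

$$
e^{h(t)}\ge L(g)\sin^k\varphi\ge L(g)\,(2\varphi/\pi)^k .
$$

Averaging over $\varphi\in(0,\pi/2)$ proves the first claim.

If $h(t_0)\le0$, then concavity and $h(0)=0$ give $h(t)\le(t/t_0)\,h(t_0)\le h(t_0)$. This proves the second claim. ∎

## 3. Proof of (i) and (ii)

The variables $\mathrm{RSS}_p/\sigma^2$ and $\mathrm{RSS}_i/\sigma^2$ are chi-square, the second possibly noncentral, with means $m$ and $N+n\delta_n$. The variance of any such variable is at most four times its mean. By Chebyshev's inequality, whenever $m\to\infty$,

$$
b=\frac m{N+n\delta_n}\,(1+o_P(1)). \tag{2}
$$

Since $g\to r$, $m/n\to1-1/r$ and $N/n\to a$, we obtain

$$
L(g)^{2/N}=\frac{(1+g)^{m/N}}{1+bg}\ \longrightarrow\ 
\lambda:=\frac{(1+r)^\theta}{1+(r-1)/(a+\delta)} .
$$

This limit is strictly increasing in $\delta$ and equals $1$ at $\delta=\delta(r,s)$.

If $\lambda>1$, then $L(g)$ grows exponentially in $N$. Since $k+1\le N$, the Lemma gives $B\ge L(g)/N\to\infty$. If $\lambda<1$, then $L(g)\to0$, and the Lemma gives $B\to0$. This proves (ii).

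Under $M_i$ we have $\delta=0$. Since $0<\theta<1$, Bernoulli's inequality gives

$$
\lambda=\frac{(1+r)^\theta}{1+\theta r}<1 .
$$

This proves (i), and also shows that $\delta(r,s)>0$. ∎

Below the threshold, the two bounds together give the exact exponential rate: $B^{2/N}\to\lambda$.

## 4. Proof of (iii)

This part is calculus. For $r>1$ and $c\ge1$, put

$$
w(r)=\Big(1-\frac1r\Big)\log(1+r),\qquad f_c(r)=\frac{r-1}{e^{cw(r)}-1}.
$$

Then $\delta(r,s)=f_c(r)-1/c$, where $c=1/a$.

**The case $c=1$.** Define

$$
J=\int_0^1\frac{1-t}{1+rt}\,dt=\frac{(1+r)\log(1+r)-r}{r^2},
\qquad
K=\int_0^1\frac{2t(1-t)}{1+rt}\,dt=\frac{1-2J}r .
$$

The integrals show that $J$ and $K$ are positive and decreasing in $r$, with $J<1$. Differentiation of the explicit formulas gives

$$
(1+r)w'=1+J,\qquad (1+r)J'=K-J .
$$

Hence $Q=e^w$ satisfies

$$
Q''=\frac Q{(1+r)^2}\,(J^2+K).
$$

The first factor has logarithmic derivative $(J-1)/(1+r)<0$. So $Q''$ is positive and decreasing. Since $Q(1)=1$, the positive function

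$$
G(r)=\frac1{f_1(r)}=\int_0^1Q'\big(1+t(r-1)\big)\,dt
$$

therefore has $G'>0$ and $G''\le0$. It follows that $f_1'<0$ and

$$
f_1''=\frac{2G'^2-GG''}{G^3}>0 .
$$

Also $f_1(1+)=1/Q'(1)=1/\log2$, and $f_1(\infty)=1$ because $(1+r)^{1/r}\to1$. Thus $\delta(r)$ is strictly convex and decreases strictly from $1/\log2-1$ to $0$.

**General $c$.** Differentiating twice gives

$$
f_c''=\frac c{4\sinh^2(cw/2)}
\Big[(r-1)\,w'^2\,c\coth\frac{cw}2-2w'-(r-1)w''\Big].
$$

The bracket is positive at $c=1$, as just shown. It is nondecreasing in $c$, because $u\coth u$ increases for $u>0$. Hence $f_c''>0$ for all $c\ge1$.

Bernoulli's inequality gives $e^{cw}-1\ge c(e^w-1)$, so $0<f_c\le f_1/c$. Thus $f_c$ is bounded and strictly convex on $(1,\infty)$, and must be strictly decreasing. The same inequality says that $\delta(r,s)\le a\,\delta(r)$. Finally, $\delta(r,s)\to\delta(r)$ as $s\to\infty$, by continuity in $c$. Together with the positivity shown in Section 3, this proves (iii). ∎

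## 5. The boundary cases

The Lemma also handles the cases outside $1<r<s\le\infty$. At $r=1$ the formula for the threshold is undefined, so we use its limiting value

$$
\delta(1,s)=\Big(1-\frac1s\Big)\Big(\frac1{\log2}-1\Big),\qquad 1\le s\le\infty .
$$

**Proposition.** *Suppose that $n/p\to r$ and $n/i\to s$, where $1\le r\le s\le\infty$.*

**(a)** *If $r<\infty$, then $B\to0$ under $M_i$ if and only if $\min(m,k)\to\infty$.*

**(b)** *If $r<\infty$ and $m\to\infty$, then part (ii) of the Theorem holds.*

**(c)** *If $r=\infty$, then $B\to0$ under $M_i$, and $B\to\infty$ whenever $\delta_n\to\delta>0$.*

For example, $p=\lfloor n/2\rfloor$ and $i=p-1$ satisfy the printed hypotheses of Theorem 3 of [1], but by (a) they violate its conclusion under the null. Part (c) extends Corollary 4 of [1] from $p=O(n^\gamma)$, $\gamma<1$, to $p=o(n)$.

*Proof of (a).* Put $\theta_n=m/N$ and $v=mk/N$, so that $\frac12\min(m,k)\le v\le\min(m,k)$. Under $M_i$, the variables $\mathrm{RSS}_p/\sigma^2$ and $(\mathrm{RSS}_i-\mathrm{RSS}_p)/\sigma^2$ are independent $\chi^2_m$ and $\chi^2_k$. Hence $b\sim\mathrm{Beta}(m/2,k/2)$, and $Z=N|b-\theta_n|$ satisfies $\mathbb EZ^2\le2v$.

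Choose a constant $C$ with $[g,2g]\subset[1,C]$ for all $n$. For $x\in[g,2g]$, the function $F(t)=\log(1+xt)$ satisfies $F(0)=0$, $|F'|\le C$ and $\frac14\le-F''\le C^2$ on $[0,1]$. The error formula for linear interpolation gives

$$
\frac v8\le N\big(F(\theta_n)-\theta_nF(1)\big)\le\frac{C^2v}2 .
$$

Since $-2\log L(x)=N\big(F(b)-\theta_nF(1)\big)$, we obtain

$$
\frac v8-CZ\le-2\log L(x)\le\frac{C^2v}2+CZ .
$$

If $v\to\infty$, the left inequality gives $L(g)\to0$, so $B\to0$ by the Lemma. Conversely, restricting (1) to $\varphi\ge\pi/4$ and using the right inequality gives

$$
B\ge\tfrac12\exp\big(-C^2v/4-CZ/2\big).
$$

This does not tend to $0$ along any subsequence on which $v$ is bounded.

*Proof of (b).* For $r=s>1$, the proof of (ii) applies unchanged, with $\theta=1$. Let $r=1$ and $\delta\ne\delta(1,s)$, and write $a=1-1/s$ as before. Then $a+\delta>0$, and (2) gives $b\to0$ and $Nb/m\to\rho:=a/(a+\delta)$. Since $g\to1$, for each fixed $q\ge1$ we have

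$$
\frac2m\log L(qg)\to\log(1+q)-\rho q .
$$

If $\delta<\delta(1,s)$, then $\rho>\log2$. So $L(g)\to0$, and $B\to0$ by the Lemma.

If $\delta>\delta(1,s)$, then $\rho<\log2$. So both $L(g)$ and $L(qg)$ tend to infinity for some fixed $q>1$. By the concavity of $h$, the integrand in (1) is at least $\min\{L(g),L(qg)\}$ on the fixed interval where $\sin^2\varphi\ge1/q$. Hence $B\to\infty$.

*Proof of (c).* Now $g\to\infty$, $m/n\to1$, $N/n\to1$ and $k/n\le1/g$. Write

$$
L(g)=(1+g)^{-k/2}\Big(\frac{1+g}{1+bg}\Big)^{N/2}.
$$

If $\delta_n\to\delta>0$, then (2) gives $L(g)^{2/N}\to1+\delta>1$, so $B\to\infty$ by the Lemma. Under $M_i$,

$$
N\log\frac{1+g}{1+bg}\le N\log\frac1b
\le\frac{\mathrm{RSS}_i-\mathrm{RSS}_p}{\mathrm{RSS}_p/N}=O_P(k).
$$

Thus $2\log L(g)\le-k\{\log(1+g)-O_P(1)\}\to-\infty$, and $B\to0$ by the Lemma. ∎

## Appendix: derivation of (1)

Under $M_i$, the coefficients $\alpha$ and the standard deviation $\tau$ have prior $d\alpha\,d\tau/\tau$. The intrinsic prior under $M_p$ is the mixture, over this same measure, of

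$$
\frac{2\tau}{\pi(\tau^2+\sigma^2)}\,
N_p\big(\beta\mid(\alpha,0),\ g(\tau^2+\sigma^2)(X_p'X_p)^{-1}\big).
$$

Substitute $\tau=\sigma\cot\varphi$. The measure on $(\alpha,\sigma,\varphi)$ becomes $d\alpha\,(d\sigma/\sigma)\,(2/\pi)\,d\varphi$. Given these variables, $y$ is normal with mean $X_i\alpha$ and covariance $\sigma^2(I+xH_p)$, where $x=g/\sin^2\varphi$.

Integrating out $\alpha$ and then $\sigma$ leaves, up to a factor independent of $x$,

$$
(1+x)^{-k/2}\Big(\mathrm{RSS}_p+\frac{\mathrm{RSS}_i-\mathrm{RSS}_p}{1+x}\Big)^{-N/2}
=\mathrm{RSS}_i^{-N/2}\,L(x).
$$

The marginal likelihood of $M_i$ is the same expression at $x=0$. Dividing by it and averaging over $\varphi$ gives (1).
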